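# A short proof of the Edgeworth expansion for the discretization error of Itô integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alòs and Fukasawa found the $n^{-1/2}$ correction to the mixed normal limit of the Riemann-sum error of an Itô integral. We prove their theorem by Lindeberg's telescoping argument and integration by parts on single cells of the grid. The proof uses neither the anticipating Itô formula nor any limit theorem for martingales, and it never takes a Malliavin derivative of the error or of its quadratic variation. It also needs fewer hypotheses.

## 1. Introduction

Let $W$ be a Brownian motion on $[0,T]$, and let

$$dX=\Xi\,dt+\Gamma\,dW,\qquad dY=\Theta\,dt+\Sigma\,dW,$$
$$d\Gamma=\check\Gamma\,dt+\hat\Gamma\,dW,\qquad d(\Sigma^2)=\check\Sigma\,dt+\hat\Sigma\,dW,$$

with adapted coefficients and $\Sigma$ continuous. Put $\underline t=\lfloor nt\rfloor/n$ and

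$$Z^n_t=\sqrt n\int_0^t(X_s-X_{\underline s})\,dY_s,\qquad V_t=\frac12\int_t^T\Gamma_s^2\Sigma_s^2\,ds .$$

Thus $Z^n$ is the normalized error of the Riemann sums for $\int X\,dY$.

**Previous results.** Rootzén [9] proved that $Z^n_T$ is asymptotically mixed normal with variance $V_0$. Alòs and Fukasawa [1, Theorem 3.1] computed $E f(Z^n_T)$ up to $o(n^{-1/2})$ for $f\in C_b^\infty$. Theirs is the only proof I know under their hypotheses. It applies the anticipating Itô formula to a solution of the heat equation evaluated at $(V^n_t,Z^n_t)$, where $V^n_t=\langle Z^n\rangle_T-\langle Z^n\rangle_t$. It then needs a stable limit theorem for $\sqrt n(V^n_0-V_0)$, and estimates for the Malliavin derivatives of $V^n$ and $Z^n$. This takes eleven lemmas and a five-step proposition.

There are also general expansion theories for mixed normal limits, due to Yoshida [10] and Nualart and Yoshida [6]. They are applied to related quadratic functionals in [7, 8]. These theories reach non-smooth test functions, but they require non-degeneracy conditions and higher-order Malliavin estimates. The result of [8] also takes a joint stable limit theorem as input. Fukasawa's recent elementary martingale expansion [3] concerns a deterministic limit variance.

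**What is new.** The formula is that of [1]; the contribution is the proof. We keep the heat equation from [1], but evaluate its solution at the *limit* variance $V$ and at the *left endpoint* of each cell. Inside a cell the past is a constant for the Malliavin derivative. So differentiating the resulting weights only involves the fixed random variable $V_0$. Three short lemmas then suffice, and a single averaging rule evaluates every limit. The case of Rootzén's theorem that we need is proved along the way.

The hypotheses also become weaker. Hypothesis (H3) of [1] and the continuity requirement in (H2) are dropped. Four Malliavin derivatives of six coefficients are replaced by two derivatives of $V_0$ and one of $\Theta$ and $\Sigma$.

The ingredients are classical. The telescoping is Lindeberg's. Duality is used for weak errors of numerical schemes in [2], and for stable convergence in [4]. Lemma 3 is a stochastic version of Fejér's lemma on rapidly oscillating periodic functions.

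## 2. Statement

As in [1], $\Omega=\Omega_1\times\Omega_2$ is a product probability space, $\Omega_1$ is the Wiener space of $W$, and $D$ is the Malliavin derivative in $\omega_1$. The $\sigma$-field $\mathcal F_t$ is generated by $\omega_2$, $(W_s)_{s\le t}$ and the null sets. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and

$$\mathcal L^p=L^p([0,T]\times\Omega),\qquad \mathbb L^{k,p}=L^2([0,T];\mathbb D^{k,p}).$$

The expansion involves values of derivatives on the diagonal. Let
$$\mu_n=n\,1_{\{\underline t<r<t\le T\}}\,dr\,dt\,dP.$$
A random kernel $\kappa(r,t)$ has *$\mathcal L^p$-trace* $\bar\kappa\in\mathcal L^p$ if $\int|\kappa(r,t)-\bar\kappa_t|^p\,d\mu_n\to0$. We use two facts.

* If $u\in\mathcal L^p$, the kernels $u_t$ and $u_r$ both have $\mathcal L^p$-trace $u$. This is continuity of translations in $\mathcal L^p$.
* Traces multiply, with exponents given by Hölder's inequality. Indeed, the $(t,\omega)$-marginal of $\mu_n$ is at most $dt\,dP$.

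We assume the following.

**(M)** For all $p<\infty$, $\Gamma_0,\Sigma_0\in L^p(\Omega)$, and $\int_0^T\|U_t\|_p^2\,dt<\infty$ for $U=\Xi,\Theta,\check\Gamma,\hat\Gamma,\check\Sigma,\hat\Sigma$.

**(D)** For all $p<\infty$, $V_0\in\mathbb D^{2,p}$ and $\Theta,\Sigma\in\mathbb L^{1,p}$.

**(T)** The kernels $D_r\Theta_t$ and $D_r\Sigma_t$ have $\mathcal L^4$-traces $D^+\Theta$ and $D^+\Sigma$. The kernel $D_rD_tV_0$ has an $\mathcal L^p$-trace $(D^-)^2V$ for some $p>1$.

By adaptedness, $D_tV_0=\frac12\int_t^TD_t(\Gamma_s^2\Sigma_s^2)\,ds$. This is the process called $D^-V_t$ in [1]. Define

$$
\begin{aligned}
A_1&=\frac12\int_0^T(\Xi\Theta+\Gamma D^+\Theta)\,dt,\\
A_3&=\frac14\int_0^T\Big\{(\Xi\Sigma+\Theta\Gamma+\Gamma D^+\Sigma)\,D^-V+\Gamma\Sigma\,(D^-)^2V\Big\}dt+\frac16\int_0^T\Gamma^3\Sigma^3\,dt,\\
A_5&=\frac18\int_0^T\Gamma\Sigma\,|D^-V|^2\,dt .
\end{aligned}
$$

For $f\in C_b^\infty(\mathbb R)$, $v\ge0$ and a standard normal variable $N$, put
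$$q_k(v,x)=E f^{(k)}(x+\sqrt v\,N).$$
These functions are bounded, and $\partial_xq_k=q_{k+1}$, $\partial_vq_k=\frac12q_{k+2}$.

**Theorem.** *Under (M), (D) and (T), for every $f\in C_b^\infty(\mathbb R)$,*

$$Ef(Z^n_T)=E\,q_0(V_0,0)+\frac1{\sqrt n}\sum_{k=1,3,5}E\big[A_k\,q_k(V_0,0)\big]+o(n^{-1/2}).\tag{1}$$

Let $\phi(\cdot,v)$ be the $N(0,v)$ density and $H_k=(-1)^k\phi^{-1}\partial_z^k\phi$. For $v>0$, integration by parts gives $q_k(v,0)=\int f(z)H_k(z,v)\phi(z,v)\,dz$. So when $V_0>0$, formula (1) is the expansion of [1]:

$$Ef(Z^n_T)=E\int_{\mathbb R} f(z)Q_n(z)\,dz+o(n^{-1/2}),\qquad Q_n(z)=\Big\{1+\frac1{\sqrt n}\sum_{k=1,3,5}A_kH_k(z,V_0)\Big\}\phi(z,V_0).$$

Section 4 checks that the setting of [1] is covered.

## 3. Proof

### Notation and standard tools

We suppress the index $n$. A *cell* is an interval $[j/n,(j+1)/n)$. For a process $U$, put $\underline U_t=U_{\underline t}$ and $\nabla U=\sqrt n\,(U-\underline U)$. Set

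$$\tau_t=n(t-\underline t),\qquad w=\nabla W,\qquad \chi=\tfrac12(w^2-\tau),$$
$$a=\Gamma\Sigma,\qquad \xi=\nabla X,\qquad \zeta=\nabla Z,\qquad \rho=\tfrac12\big(\xi^2-\tfrac12\Gamma^2\big)\Sigma^2 .$$

Then $dZ=\xi\,dY$ and $d\langle Z\rangle+dV=2\rho\,dt$.

**Moments.** By (M) and the Burkholder–Davis–Gundy inequality, $\sup_t|\Gamma_t|$ and $\sup_t|\Sigma_t|$ have all moments. If $dU=U'dt+U''dW$, $p\ge2$ and $0\le t-s\le1/n$, the same inequality and Cauchy–Schwarz give

$$\sqrt n\,\|U_t-U_s\|_p\le\Big(\int_0^T\|U'_r\|_p^2\,dr\Big)^{1/2}+C_p\sup_r\|U''_r\|_p .$$

Apply this first to $X$ and then to $Z$. Together with the definition of $V$, it yields

$$\|X_t-X_s\|_p+\|Z_t-Z_s\|_p\le C_pn^{-1/2},\qquad \|V_t-V_s\|_p\le C_pn^{-1}.\tag{2}$$

Hence every moment of $w_t,\chi_t,\xi_t,\zeta_t,\rho_t$ is bounded uniformly in $t$ and $n$. By (D), the processes $\Gamma_tD_tV_0$ and $\Sigma_tD_tV_0$ belong to $\mathcal L^2$.

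**Duality.** Fix $s$ and regard the path of $W$ up to time $s$ as part of $\omega_2$. The resulting Sobolev space $\mathbb D_s^{1,p}$ involves only the derivatives $D_r$ with $r>s$. It contains $\mathbb D^{1,p}$. It also contains every $\mathcal F_s$-measurable variable in $L^p$, with derivative zero. The usual duality formula [5, §1.3] reads

$$E\Big[F\int_s^tu_r\,dW_r\Big]=E\int_s^tu_r\,D_rF\,dr.\tag{3}$$

Here $F\in\mathbb D^{1,p}_s$ with $p>1$, and $u$ is adapted with $(\int_s^tu^2\,dr)^{1/2}\in L^{p/(p-1)}(\Omega)$. If all moments of $u_r$ are bounded in $r$, it follows that

$$E\Big[F\int_s^tu_r\,dY_r\Big]=E\int_s^tu_r\,\mathcal Y_rF\,dr,\qquad\text{where }\ \mathcal Y_rF=\Theta_rF+\Sigma_rD_rF.\tag{4}$$

**The weights.** Define
$$F_k(t)=q_k(V_{\underline t},Z_{\underline t}).$$
These processes are uniformly bounded and constant on each cell. On the cell starting at $s$, both $Z_s$ and $V_s-V_0$ are $\mathcal F_s$-measurable. So the chain rule gives $F_k\in\mathbb D_s^{1,p}$ for all $p$, with

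$$D_rF_k=\tfrac12F_{k+2}\,D_rV_0\qquad(r>s).\tag{5}$$

A *test variable* is $G=g(W_{t_1},\dots,W_{t_m})1_B(\omega_2)$ with $g\in C_b^\infty$ and $B$ measurable. For such $G$,

$$\mathcal Y_t(GF_k)=(\mathcal Y_tG)\,F_k+\big(\tfrac12G\,\Sigma_tD_tV_0\big)F_{k+2}.\tag{6}$$

Both coefficients in (6) lie in $\mathcal L^2$ and do not depend on $n$.

### Telescoping

**Lemma 1.** *For every test variable $G$ and every $b\in[0,T]$,*

$$
\begin{aligned}
E\big[G\{q_0(V_b,Z_b)-q_0(V_0,0)\}\big]={}&E\int_0^b\big\{\xi\,\mathcal Y(GF_1)+\rho\,GF_2\big\}dt\\
&+\frac1{\sqrt n}\,E\int_0^b\zeta\,\big\{\xi\,\mathcal Y(GF_2)+\rho\,GF_3\big\}dt+O(n^{-1}).
\end{aligned}
$$

*Proof.* On the closure of the cell starting at $s$, put $z_t=Z_t-Z_s$ and $v_t=V_s-V_t$. Taylor's formula at $(V_s,Z_s)$ and the heat equation give

$$q_0(V_t,Z_t)-q_0(V_s,Z_s)=F_1(s)\,z+F_2(s)\,\frac{z^2-v}2+F_3(s)\,\frac{z^3-3zv}6+R,$$

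with $|R|\le C(z^4+v^2)$. By (2), $E|R|=O(n^{-2})$. By Itô's formula,

$$dz=\xi\,dY,\qquad d\,\frac{z^2-v}2=z\xi\,dY+\rho\,dt,\qquad d\,\frac{z^3-3zv}6=\frac{z^2-v}2\,\xi\,dY+z\rho\,dt .$$

Multiply the Taylor expansion by $G$, take expectations using (4), and sum over the cells, stopping at $b$. Since $z=\zeta/\sqrt n$ inside each cell, we obtain the four stated terms and one more, namely $\frac12E\int_0^b(z^2-v)\,\xi\,\mathcal Y(GF_3)\,dt$. This is $O(n^{-1})$ by (2) and (6). ∎

### Freezing the coefficients

For two sequences of processes, write $U\approx U'$ if $U-U'\to0$ in $\mathcal L^1$. Such relations can be multiplied when, on each side, one factor is bounded in some $\mathcal L^p$ with $p>1$ and the others are bounded in every $\mathcal L^p$, $p<\infty$. Indeed, the difference of the products then tends to zero in measure and is uniformly integrable. All products below are of this kind. By continuity, $\underline\Gamma\approx\Gamma$ and $\underline\Sigma\approx\Sigma$.

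**Lemma 2.** *We have*

$$\xi\approx\Gamma w,\qquad \zeta\approx a\chi,\qquad \rho\approx\tfrac12a^2(w^2-\tfrac12).\tag{7}$$

*Moreover, with $\rho^0=\frac12\underline a^2(w^2-\frac12)$,*

$$2\sqrt n\,(\rho-\rho^0)\approx w\,\Big\{\Gamma^2\hat\Sigma\,(w^2-\tfrac12)+\Gamma\Sigma^2\big(2\Xi\tau+2\hat\Gamma\chi-\hat\Gamma\big)\Big\}.\tag{8}$$

What matters in (8) is that the right side is odd in $w$.

*Proof.* For adapted $u\in\mathcal L^2$, put
$$Iu_t=n\int_{\underline t}^tu_r\,dr,\qquad Ju_t=\sqrt n\int_{\underline t}^tu_r\,dW_r.$$
Both operators are contractions in $\mathcal L^2$, by Cauchy–Schwarz, the Itô isometry and Fubini's theorem. For fixed $u$,

$$Iu\approx u\tau,\qquad Ju\approx uw,\qquad JJu\approx u\chi.\tag{9}$$

To see this, first let $u$ be a bounded adapted step process. Then (9) holds with equality outside a bounded number of cells, and both sides are bounded in $\mathcal L^2$. The general case follows by density, since each side has $\mathcal L^1$ norm at most $C\|u\|_{\mathcal L^2}$.

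If $dU=U'dt+U''dW$, then $\nabla U=JU''+n^{-1/2}IU'$. So (9) gives

$$\xi\approx\Gamma w,\qquad\nabla\Gamma\approx\hat\Gamma w,\qquad\nabla(\Sigma^2)\approx\hat\Sigma w,$$
$$e:=\sqrt n\,(\xi-\underline\Gamma w)=I\Xi+JJ\hat\Gamma+n^{-1/2}JI\check\Gamma\approx\Xi\tau+\hat\Gamma\chi .$$

All these sequences are bounded in $\mathcal L^2$. The claim for $\rho$ in (7) follows, and (8) follows from the identity

$$2\sqrt n\,(\rho-\rho^0)=\big(\xi^2-\tfrac12\Gamma^2\big)\nabla(\Sigma^2)+\underline\Sigma^2\Big\{(\xi+\underline\Gamma w)\,e-\tfrac12(\Gamma+\underline\Gamma)\,\nabla\Gamma\Big\}.$$

Finally, $\xi\Sigma-\underline aw$ tends to zero in $\mathcal L^1$ and is bounded in $\mathcal L^4$, so it tends to zero in $\mathcal L^2$. Also $\xi\Theta$ is bounded in $\mathcal L^2$. Hence

$$\zeta=J(\xi\Sigma)+n^{-1/2}I(\xi\Theta)\approx J(\underline aw)=\underline a\chi\approx a\chi.\qquad∎$$

### Averaging

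For a polynomial $\pi(\tau,w)$, let $m(\pi)=\int_0^1E\,\pi(s,\sqrt s\,N)\,ds$ be its mean over a cell. Then

$$m(\pi)=0\ \text{ if $\pi$ is odd in }w,\qquad m(\tau)=m(w^2)=\tfrac12,\qquad m\big(\chi\,(w^2-\tfrac12)\big)=\int_0^1s^2\,ds=\tfrac13.\tag{10}$$

**Lemma 3.** *Let $K\in\mathcal L^p$, $p>1$, be a fixed process, not necessarily adapted. For all $k$ and $\pi$,*

$$E\int_0^TF_k\,\pi(\tau,w)\,K\,dt\ \longrightarrow\ m(\pi)\,E\Big[q_k(V_0,0)\int_0^TK\,dt\Big].$$

*If $\pi$ does not depend on $w$, then $K\in\mathcal L^1$ suffices.*

*Proof.* The sequence $F_k\pi(\tau,w)$ is bounded in $\mathcal L^{p'}$ for every $p'<\infty$. It is bounded in $\mathcal L^\infty$ if $\pi$ does not depend on $w$. By linearity and density, it is therefore enough in each step to treat $K=G1_{[0,b]}$ with $G$ a test variable.

*Step 1: $E\int_0^TF_k\,\{\pi(\tau,w)-m(\pi)\}\,K\,dt\to0$.*

For a cell $\Delta\subset[0,T]$, the variable $\int_\Delta\{\pi(\tau,w)-m(\pi)\}\,dt$ is centred and depends only on the increments of $W$ in $\Delta$. By Brownian scaling, its $L^2$ norm is $c/n$. By Itô's representation theorem it equals $\int_\Delta u\,dW$, with $u$ adapted and $E\int_\Delta u^2dt=c^2/n^2$. Thus $E\int_0^{\underline b}u^2dt\le c^2T/n$. By (3), (5) and Cauchy–Schwarz,

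$$E\int_0^bGF_k\,\{\pi(\tau,w)-m(\pi)\}\,dt=E\int_0^{\underline b}u_t\,D_t(GF_k)\,dt+O(n^{-1})=O(n^{-1/2}).$$

*Step 2: the case $\pi=1$.*

Insert (6) and (7) into the first integral in Lemma 1. The polynomials that appear are $w$ and $w^2-\frac12$. Both have mean zero, so this term tends to zero by Step 1. The remaining terms on the right of Lemma 1 are $O(n^{-1/2})$. By (2), $F_0(b)-q_0(V_b,Z_b)\to0$ in $L^1(\Omega)$. Hence

$$E[GF_0(b)]\to E[G\,q_0(V_0,0)]\qquad\text{for every }b\in[0,T].$$

Replacing $f$ by $f^{(k)}$ gives the same statement for $F_k$ and $q_k$. Integrate in time, using bounded convergence.

The two steps together prove the lemma. ∎

### Proof of the Theorem

Take $G=1$ and $b=T$ in Lemma 1. Since $V_T=0$,

$$\sqrt n\,\big\{Ef(Z_T)-E\,q_0(V_0,0)\big\}=S_1+S_2+S_3+o(1),$$

where

$$S_1=\sqrt n\,E\int_0^T\xi\,\mathcal YF_1\,dt,\qquad S_2=E\int_0^T\big(\sqrt n\,\rho F_2+\zeta\xi\,\mathcal YF_2\big)dt,\qquad S_3=E\int_0^T\zeta\rho F_3\,dt .$$

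These come from the Taylor terms of orders one, two and three.

**Order three.** By (7), $\zeta\rho\approx\frac12a^3\chi(w^2-\frac12)$. Lemma 3 and (10) give

$$S_3\to\frac16\,E\Big[q_3(V_0,0)\int_0^Ta^3\,dt\Big].$$

**Order two.** We have $\zeta\xi\approx a\Gamma\chi w$, which is odd in $w$, as is the right side of (8). By (6), Lemma 3 and (10), these terms vanish in the limit. The interval $[\underline T,T]$ contributes $O(n^{-1/2})$ to the remaining term. Therefore

$$S_2=\sqrt n\,E\int_0^{\underline T}\rho^0F_2\,dt+o(1).$$

On a cell $\Delta$, the process $(1-\tau)\chi$ tends to zero at both ends and has differential $\sqrt n\,(1-\tau)w\,dW-n\chi\,dt$. Since also $\int_\Delta(\tau-\frac12)\,dt=0$,

$$\sqrt n\int_\Delta\rho^0\,dt=\sqrt n\int_\Delta\underline a^2\chi\,dt=\int_\Delta\underline a^2(1-\tau)\,w\,dW.$$

Now use (3), (5) and $\underline a^21_{[0,\underline T]}\approx a^2$:

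$$S_2=\frac12\,E\int_0^TF_4\,(1-\tau)w\;a^2D_tV_0\,dt+o(1).$$

The polynomial $(1-\tau)w$ is again odd in $w$, so $S_2\to0$.

**Order one.** By (D) and (5), for almost every $t$ the variable
$$\mathcal Y_tF_1=\Theta_tF_1+\tfrac12\Sigma_t(D_tV_0)F_3$$
belongs to $\mathbb D^{1,3/2}_{\underline t}$. Since $\sqrt n\,\xi_t=n\int_{\underline t}^t(\Xi_r\,dr+\Gamma_r\,dW_r)$, one more use of (3) and (5) gives the exact formula

$$S_1=\int(\Xi_r+\Gamma_rD_r)(\mathcal Y_tF_1)\,d\mu_n=\sum_{k=1,3,5}\int\kappa_k(r,t)\,F_k(t)\,d\mu_n,$$

where

$$
\begin{aligned}
\kappa_1&=\Xi_r\Theta_t+\Gamma_r\,D_r\Theta_t,\\
\kappa_3&=\tfrac12\big\{\Xi_r\,(\Sigma_tD_tV_0)+(\Gamma_rD_rV_0)\,\Theta_t+(\Gamma_rD_r\Sigma_t)\,D_tV_0+\Gamma_r\Sigma_t\,D_rD_tV_0\big\},\\
\kappa_5&=\tfrac14(\Gamma_rD_rV_0)(\Sigma_tD_tV_0).
\end{aligned}
$$

The last summand of $\kappa_3$ has an $\mathcal L^1$-trace by (T), because $\Gamma$ and $\Sigma$ lie in every $\mathcal L^p$. Every other summand is a product of two kernels with $\mathcal L^2$-traces. So each $\kappa_k$ has an $\mathcal L^1$-trace $\bar\kappa_k$, obtained by multiplying the traces of the factors. Comparison with the definition of the $A_k$ shows that

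$$\frac12\int_0^T\bar\kappa_1\,dt=A_1,\qquad\frac12\int_0^T\bar\kappa_3\,dt=A_3-\frac16\int_0^Ta^3\,dt,\qquad\frac12\int_0^T\bar\kappa_5\,dt=A_5 .$$

Since $F_k$ is bounded and $n\int_{\underline t}^tdr=\tau_t$, Lemma 3 with $\pi=\tau$ gives

$$\int\kappa_kF_k\,d\mu_n=E\int_0^TF_k\,\tau\,\bar\kappa_k\,dt+o(1)\ \longrightarrow\ \frac12\,E\Big[q_k(V_0,0)\int_0^T\bar\kappa_k\,dt\Big].$$

Adding the limits of $S_1$, $S_2$ and $S_3$ proves (1). ∎

## 4. The theorem of Alòs and Fukasawa is covered

The hypotheses of [1, Theorem 3.1] are these.

* **(H1)** $\Xi,\Theta,\check\Gamma,\hat\Gamma,\check\Sigma,\hat\Sigma\in\mathbb L^{4,p}$ for all $p$.
* **(H2)** For all $p>2$, $\Theta$ and $\Sigma$ belong to $\mathbb L^{1,p}$ and have one-sided derivatives $D^+\Theta$, $D^+\Sigma$ in $\mathcal L^p$. These derivatives are continuous.
* **(H3)** $\Xi,\Theta,\hat\Gamma,\hat\Sigma$ are bounded in $L^4(\Omega)$ and uniformly continuous in $L^2(\Omega)$.

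As in [1, Remark 3.2], the initial values are understood to have all moments. Then (H1) implies (M).

For adapted $u$ and $p\ge2$ we have the standard bound

$$\Big\|\int_0^tu\,ds\Big\|_{\mathbb D^{2,p}}+\Big\|\int_0^tu\,dW\Big\|_{\mathbb D^{2,p}}\le C_p\|u\|_{\mathbb L^{2,p}}.$$

It follows by differentiating under the integrals and applying the Burkholder–Davis–Gundy and Minkowski inequalities. So under (H1), $\Gamma_t$ and $\Sigma_t^2$ are bounded in every $\mathbb D^{2,p}$. By Hölder's inequality, $V_0$ lies in every $\mathbb D^{2,p}$. With (H2), this gives (D).

In [1], $D^\pm$ are defined as our traces are, but with a supremum over a one-sided window of length $1/n$ in place of an average. Hence they are traces in our sense. By continuity of translations, it does not matter whether the limit is evaluated at $r$ or at $t$. Since $D_t(D^-V_r)=D_rD_tV_0$, the process $(D^-)^2V$ in the statement of [1] is the trace of $D_rD_tV_0$. This gives (T). Hypothesis (H3) is not used.

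Three conventions in [1] deserve comment.

**The filtration.** In [1] the filtration is one for which the Skorohod integral $\delta$ extends the Itô integral. Any such filtration is contained in ours. Indeed, let $H$ be bounded and measurable at time $t$ for it. Then $H\int_t^Tu\,dW=\delta(Hu1_{(t,T]})$ has zero mean given $\omega_2$, for every square-integrable $u$ adapted to $W$. By Itô's representation theorem, $H$ is $\mathcal F_t$-measurable.

**Existence of $(D^-)^2V$.** This is asserted just before Theorem 3.1 of [1], and $A_3$ is undefined without it. It must be read as part of the statement, because (H1)–(H3) do not imply it. For example, take $T=2$, $Y=W$, $\Xi=0$ and $\Gamma_t=1+(t-1)^+U$, where $U$ is the double Wiener integral of $|t-r|^{-1/4}$ over $[0,1]^2$. Then (H1)–(H3) hold and $V_0=1+U/2+U^2/6$. But $E[D_rD_tV_0]\ge|t-r|^{-1/4}$ on $[0,1]^2$, so there is no trace.

**The order of integration.** In [1] the expansion is written as $\int f(z)E[Q_n(z)]\,dz$. What is derived there, in Section 4, is formula (1), that is, $E\int fQ_n\,dz$. The two agree by Fubini's theorem when $E\int|Q_n|\,dz<\infty$. In general, $E[Q_n]$ must be read as the distribution $f\mapsto E\int fQ_n\,dz$, because the pointwise expectation need not be integrable. For example, take $T=1$, $\Xi=\Theta=\Sigma=1$ and $\Gamma_t=\sqrt6\,\gamma t$, with $\gamma(\omega_2)$ uniform on $(0,1)$. Then $V_0=\gamma^2$ and $E[A_1H_1(z,V_0)\phi(z,V_0)]=\phi(z,1)/(2z)$, while the other terms of $E[Q_n(z)]$ are integrable.
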